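\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\SA}{\mathcal A}
\newcommand{\SE}{\mathcal E}
\newcommand{\SF}{\mathcal F}
\newcommand{\SI}{\mathcal I}
\newcommand{\SN}{\mathcal N}
\newcommand{\SO}{\mathcal O}
\newcommand{\SV}{\mathcal V}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\title[Infinitesimal conditions to move a multiple of a curve]{Infinitesimal conditions to move a multiple of a curve with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
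\subjclass[2020]{14B10, 14B20, 14C05, 14D15, 14H60}
\keywords{deformation of morphisms, embedding, ample normal bundle, multiple structure}

\begin{document}

\begin{abstract}
A conjecture of Hartshorne predicts that some multiple of a smooth curve $C$ with ample normal bundle $\SN$ moves in the ambient projective variety. We show that there is no obstruction of finite order to it: for every $k$, some finite cover of $C$ has a deformation of order $k$ whose first order part embeds the cover in $\SN$. On threefolds we give a condition of explicit finite order, and a numerical condition, under which a multiple of $C$ does move. Finally, in codimension at least $2$ we prove that the multiple needed can be bounded in terms of $(C,\SN)$ if and only if $\chi(\SN)>0$, in which case $C$ itself moves. The conjecture in general is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

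This article is concerned with the existence of finite covers of a curve $C$ that can be deformed to embeddings inside a smooth projective variety $X$ containing $C$. For a cover of a smooth subvariety of projective space, Gallego, Gonz\'alez and Purnaprajna \cite[Proposition 1.4 and Theorem 1.5]{GGP} gave a sufficient condition with two parts: a first order deformation has to separate the sheets of the cover, and the morphism has to be unobstructed. The first part carries over to any ambient variety (see Proposition~\ref{first.order}). The second one is the difficulty, since the covers of $C$ may all have negative expected dimension.

If a cover of degree $m\geq 2$ deforms to an embedding, then the cycle $mC$ moves. Hartshorne \cite[Conjecture III.4.4]{Ha1} conjectured that some multiple of a smooth subvariety with ample normal bundle always moves. Fulton and Lazarsfeld \cite{FL} disproved this in dimension $2$, by means of an ample bundle on $\mathbf P^2$ in whose total space no multiple of the zero section moves. That obstruction is of first order, and it is known not to occur for curves, where the conjecture is open (see \cite[Section 1]{Ot}). The main evidence for it is numerical: Ottem \cite{Ot} proved that the class of a curve with ample normal bundle is big, as conjectured by Peternell \cite{Pe}. For first order questions on covers of curves in Calabi--Yau threefolds, see \cite{BP}.

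\medskip
\noindent Our first result, Theorem~\ref{all.orders}, says that for curves there is no obstruction of any finite order. It holds for every curve with ample normal bundle, in any codimension. Given $k$, it produces a cover which satisfies the first order condition of Proposition~\ref{first.order} and is unobstructed in that direction up to order $k$. We do not deform the cover directly. We first cut out an approximate surface with divisors of high multiplicity along $C$, for which the obstruction groups vanish, and then move the cover on this surface.

\medskip
\noindent In Section~\ref{threefolds} we pass from infinitesimal deformations to actual ones when $X$ is a threefold. Theorem~\ref{criterion} shows that a multiple of $C$ moves as soon as the approximate surface exists up to an explicit order, with no unobstructedness assumed. The order required and the order provided by Section~\ref{orders} differ by a constant factor (see Remark~\ref{factor}). We have not been able to remove this factor, so we do not prove the conjecture in general. We do obtain it when $X$ has a divisor of large volume, and for zero loci of ample bundles of rank $2$ (see Theorem~\ref{volume}).

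\medskip
\noindent In Section~\ref{bound} we decide when the conjecture has an effective form. If $\chi(\SN)>0$, then $C$ moves by the usual dimension estimate. Theorem~\ref{dichotomy} shows that in codimension at least $2$ this is the only case in which $(C,\SN)$ controls the multiple. For \emph{every} pair with $\chi(\SN)\leq 0$ and every $M$, there is a smooth projective variety containing $C$ with normal bundle $\SN$ in which none of $C,2C,\dots,MC$ moves. This is in sharp contrast with curves on surfaces.

\section{Covers that deform to embeddings up to any given order}\label{orders}

The goal of this section is Theorem~\ref{all.orders}. We begin by fixing the terminology for the whole article.

\begin{noname}\label{setup}
{\bf Notation and conventions.}
\begin{enumerate}
\item The ground field $\kk$ is algebraically closed of characteristic $0$, and $\Delta_k=\Spec \kk[t]/(t^{k+1})$.
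\item $X$ is a smooth irreducible projective variety of dimension $r+1\geq 3$, and $i:C\hookrightarrow X$ is a smooth irreducible projective curve of genus $g$. Its ideal sheaf is $\SI$, its normal bundle is $\SN$, and $\delta=\deg\SN$.
\item $\widetilde X$ is the blow--up of $X$ along $C$ and $E$ is the exceptional divisor. Thus $E$ parametrizes lines in the fibers of $\SN$, and $\SO_E(E)$ is the tautological subbundle.
\item $\Tot(\SF)$ is the total space of a vector bundle $\SF$.
\item We say that $mC$ \emph{moves} if $[mC]$ is not an isolated point of the Chow variety of $X$.
\end{enumerate}
We use the following standard facts about a bundle $\SF$ on $C$ (see \cite{Ha2} and \cite[Section 6.4]{La}). Let $\mu_{\min}(\SF)$ be its least Harder--Narasimhan slope. Then $\SF$ is ample if and only if $\mu_{\min}(\SF)>0$, and $\mu_{\min}(\Sym^j\SF)=j\mu_{\min}(\SF)$. Semistability is preserved by finite pullback. If $\mu_{\min}(\SF)>2g-2$, then $H^1(\SF)=0$. If $\mu_{\min}(\SF)>2g$, then the tautological quotient line bundle on the projectivization of $\SF$ is very ample.
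\end{noname}

\begin{definition}
Let $\pi:S\to C$ be a finite morphism from a smooth irreducible curve and let $\varphi=i\circ\pi$. A \emph{deformation of order $k\geq 1$} of $\varphi$ is a flat $\Delta_k$--scheme $\mathcal S$ with closed fiber $S$, together with a morphism $\Phi:\mathcal S\to X$ extending $\varphi$. Since $\Phi$ pulls $\SI$ back into $t\SO_{\mathcal S}$, division by $t$ gives a homomorphism $\SI/\SI^2\to\pi_*\SO_S$, that is, a morphism over $C$
\[
\psi:S\longrightarrow\Tot(\SN).
\]
We call $\psi$ the \emph{normal part} of $\Phi$.
\end{definition}

\noindent For $X=\mathbf P^N$, the condition of \cite[Proposition 1.4]{GGP} is that $\SI/\SI^2$ surject onto $\pi_*\SO_S/\SO_C$. It implies that $\psi$ is a closed immersion, and this weaker property suffices:

\begin{proposition}\label{first.order}
Let $(T,0)$ be a smooth pointed curve, let $\mathcal S\to T$ be smooth and projective with fiber $S$ over $0$, and let $\Phi:\mathcal S\to X$ satisfy $\Phi_0=\varphi$. If the normal part of $\Phi$ is a closed immersion, then so is $\Phi_t$ for all $t\neq0$ in a neighborhood of $0$.
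\end{proposition}

\begin{proof}
Shrink $T$ so that $0$ is defined by a function $t$, and let $\mathcal M=\Spec\SO_{X\times T}[\SI/t]$ be the deformation to the normal cone. Its fiber over $0$ is $\Tot(\SN)$ and its other fibers are $X$. Now $\Phi$ lifts to a $T$--morphism $\mathcal S\to\mathcal M$ whose fiber over $0$ is $\psi$. Since $\mathcal S$ is proper over $T$, being a closed immersion is an open condition on $T$.
\end{proof}

\noindent Our deformations will take place on the following multiple structures.

\begin{definition}\label{transversal}
Let $\Gamma\subset E$ be a smooth irreducible curve. A \emph{transversal extension of order $k$} of $\Gamma$ is a closed subscheme $\Sigma\subset\widetilde X$ supported on $\Gamma$ which is locally the intersection of $(k+1)E$ with a smooth surface meeting $E$ transversally along $\Gamma$. If $L=\SO_\Gamma(E)$, then $\SO_\Sigma$ has a filtration with quotients $\SO_\Gamma,L^{-1},\dots,L^{-k}$.
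\end{definition}

\noindent The next proposition involves only a neighborhood of $C$, so $X$ need not be complete in it.

\begin{proposition}\label{surface}
Assume that $\SN$ is semistable of slope $\mu>0$. Let $k\geq1$, let $a$ be an integer with $a>(r-1)(k+(2g+1)/\mu)$, and let $\SA$ be a line bundle on $C$ of degree
\[
b=\lfloor(a+k)\mu\rfloor+2g+1.
\]
Then $\SO_E(-aE)\otimes\SA$ is very ample. The intersection $\Gamma$ of $r-1$ general divisors in its linear series has a transversal extension of order $k$, and
\begin{equation}\label{degree.L}
E\cdot\Gamma=a^{r-2}\big(a\delta-(r-1)b\big)>0.
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq j\leq k$, the bundle $\Sym^{a+j}\SN^*\otimes\SA$ is semistable of slope greater than $2g$. The case $j=0$ gives very ampleness, so $\Gamma$ is a smooth irreducible curve. If $\xi$ is the class of $\SO_E(-E)$ and $f$ is the class of a fiber of $E\to C$, then $\xi^r=-\delta$ and $\xi^{r-1}f=1$. Computing $-\xi(a\xi+bf)^{r-1}$ gives the equality in \eqref{degree.L}. The inequality follows from $\delta=r\mu$ and the choice of $a$.

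Since $H^2$ vanishes on a curve, $\SA$ extends to a line bundle on the scheme defined by $\SI^{a+k+1}$. We have $H^1(\Sym^{a+j}\SN^*\otimes\SA)=0$ for $1\leq j\leq k$. Hence the $r-1$ sections of $\SI^a/\SI^{a+1}\otimes\SA$ that define $\Gamma$ lift to $\SI^a/\SI^{a+k+1}\otimes\SA$. The lifts give sections of $\SO(-aE)\otimes\SA$ on $(k+1)E$, and their common zero scheme is the required extension.
\end{proof}

\noindent The general case is reduced to the semistable one by changing the ambient variety.

\begin{lemma}\label{reduction}
If $\SN$ is ample, there exist a smooth variety $X'$ of dimension $r+1$, a smooth irreducible projective curve $C'\subset X'$ with normal bundle $\SN'$, and a morphism $h:X'\to X$ mapping $C'$ onto $C$, such that
\begin{enumerate}
\item $\SN'$ is semistable of positive slope; and
\item the map $\SN'\to h^*\SN$ is generically an isomorphism and is nonzero on every fiber.
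\end{enumerate}
\end{lemma}

\begin{proof}
Take a cyclic cover of $X$ of degree $r!$, branched along a smooth ample divisor transversal to $C$. The inverse image of $C$ is smooth and irreducible, and its normal bundle is the pullback of $\SN$. We may therefore assume that the Harder--Narasimhan slopes of $\SN$ are integers $\mu_1>\dots>\mu_s>0$.

If $s>1$, let $\SF\subset\SN$ be the kernel of the map to the last Harder--Narasimhan quotient. Choose $p\in C$ and a complement $W$ of $\SF_p$ in $\SN_p$. Since $\dim W\leq r-1$, there is a complete intersection $Z$ which meets $C$ only at $p$, is smooth there, and whose tangent space at $p$ maps isomorphically onto $W$. Shrink $X$ around $C$ so that $Z$ is smooth, and blow up $Z$.

In suitable local coordinates $(y,u,w)$ we have $C=\{u=w=0\}$ and $Z=\{y=u=0\}$, and the strict transform of $C$ lies in the chart $u=yu'$. Its normal bundle is thus the sheaf of sections of $\SN$ whose value at $p$ lies in $W$. This is an extension of $\SN/\SF$ by $\SF(-p)$. So $\mu_1,\dots,\mu_{s-1}$ drop by $1$ and $\mu_s$ is unchanged. We repeat the operation, at a new point each time, until all slopes equal $\mu_s$. Property (2) holds because the points are distinct and each $W$ is nonzero.
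\end{proof}

\begin{theorem}\label{all.orders}
Assume that $\SN$ is ample and let $k\geq1$. Then there exist a smooth irreducible curve $S$, a finite morphism $\pi:S\to C$ of degree at least $2$, and a deformation of order $k$ of $i\circ\pi$ whose normal part $\psi:S\to\Tot(\SN)$ is a closed immersion.
\end{theorem}

\begin{proof}
{\it Step 1.} We construct the approximate surface. Let $(X',C')$ be as in Lemma~\ref{reduction} and let $E'$ be the exceptional divisor of the blow--up of $X'$ along $C'$. Proposition~\ref{surface} gives a curve $\Gamma\subset E'$ with a transversal extension $\Sigma$ of order $k$, such that $L=\SO_\Gamma(E')$ has positive degree. In particular $\Gamma$ does not lie in a fiber of $E'\to C'$, so it is finite over $C$.

The map $\SN'\to h^*\SN$ induces a generically finite rational map $\rho:E'\dashrightarrow E$. By Lemma~\ref{reduction}, (2), it is defined outside a subset of codimension at least $2$, which $\Gamma$ avoids. On the open set where $\rho$ is quasi--finite, the pairs of distinct points with the same image form a family of dimension at most $r$. Containing such a pair imposes $2(r-1)\geq r$ conditions on $\Gamma$. Thus $\Gamma$ contains finitely many of them, and $\rho|_\Gamma$ is birational onto its image. Moreover, $L$ is a subbundle of the pullback of $\SN$ to $\Gamma$, so we have a morphism $\Tot(L)\to\Tot(\SN)$ which is injective on each fiber of $L$.

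\smallskip
\noindent{\it Step 2.} We construct $S$. Let $m\gg0$, let $\sigma\in H^0(L^m)$ be general, and let
\[
S=\{z^m=\sigma\}\subset\Tot(L),
\]
where $z$ is the tautological section of $L$. The zeros of $\sigma$ are simple, so $S$ is smooth and irreducible. Let $\pi:S\to C$ and $\psi:S\to\Tot(\SN)$ be the induced morphisms. We claim that $\psi$ is a closed immersion.

Suppose that two distinct points $(\gamma,z)$ and $(\gamma',z')$ of $S$ have the same image. Then $\gamma\neq\gamma'$. If the image lies on the zero section, then $\gamma$ and $\gamma'$ are zeros of $\sigma$ in one fiber of $\Gamma\to C$. This does not happen for general $\sigma$, because such pairs of points depend on one parameter and each imposes two conditions. Otherwise $\rho(\gamma)=\rho(\gamma')$, and $\sigma(\gamma)=\sigma(\gamma')$ under the resulting identification $L_\gamma=L_{\gamma'}$. There are finitely many pairs with $\rho(\gamma)=\rho(\gamma')$, so this does not happen either.

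It remains to see that $\psi$ is unramified. Over a zero of $\sigma$, the curve $S$ is tangent to the fiber of $L$, on which the map to $\Tot(\SN)$ is linear and injective. At the other points $S\to\Gamma$ is \'etale, so we need only consider the finitely many ramification points of $\Gamma\to C$. Near one of them, let $v$ be a local generator of $L$, seen as a vector valued function in a local frame of $\SN$. The derivative of $zv$ with respect to a local parameter on $\Gamma$ is
\[
z\Big(\frac{\sigma'}{m\sigma}\,v+v'\Big).
\]
Since $v\neq0$, this is nonzero at the given point for general $\sigma$. The claim follows.

\smallskip
\noindent{\it Step 3.} We construct the deformation. Let $\mathcal L=\SO_\Sigma(E')$ and let $s\in H^0(\mathcal L)$ be the section defining $\Gamma$. Since $m\gg0$, we have $H^1(L^{m-j})=0$ for $1\leq j\leq k$, so $\sigma$ lifts to $\widetilde\sigma\in H^0(\mathcal L^m)$. In $\Tot(\mathcal L)\times\Delta_k$ define
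\[
\mathcal Z=\{s=tz\},\qquad \mathcal S=\{s=tz,\ z^m=\widetilde\sigma\}.
\]
Locally $\Sigma=\Spec A/(s^{k+1})$, with $A$ the coordinate ring of a smooth surface. The equation $s^{k+1}=0$ follows from $s=tz$ and $t^{k+1}=0$, so locally
\[
\mathcal Z=\Spec A[z,t]/(s-tz,\,t^{k+1}).
\]
Since $t$ is not a zero divisor in $A[z,t]/(s-tz)$, the scheme $\mathcal Z$ is flat over $\Delta_k$, and its closed fiber is $\Tot(L)$. The equation $z^m-\widetilde\sigma$ is not a zero divisor on this fiber. Hence $\mathcal S$ is flat over $\Delta_k$ with closed fiber $S$.

Let $\Phi$ be the composition $\mathcal S\to\Sigma\to X'\to X$. A local section $f$ of $\SI$ pulls back to $sf_1$ on $\Sigma$, where $f_1|_\Gamma$ is the restriction to $L$ of the linear form that $f$ defines on $\SN$. It therefore pulls back to $tzf_1$ on $\mathcal S$. This says that the normal part of $\Phi$ is $\psi$.
\end{proof}

\section{Sufficient conditions to move a multiple of a curve on a threefold}\label{threefolds}

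In this section $r=2$. We produce actual families of cycles, always by means of the following observation.

\begin{lemma}\label{big}
Let $Y\to X$ be a morphism of projective varieties which is an isomorphism over $X\smallsetminus C$. Let $F$ be an effective Cartier divisor on $Y$ lying over $C$, and let $T\subset Y$ be an integral surface not lying over $C$. If $F^2\cdot T>0$, then some multiple of $C$ moves.
\end{lemma}

\begin{proof}
The pullback $F'$ of $F$ to a resolution $T'$ of $T$ is effective and has positive self--intersection. By Riemann--Roch, $h^0(mF')\geq2$ for $m\gg0$. Take the pencil spanned by $mF'$ and a divisor through a general point of $T'$, and push it forward to $X$. We get a family of effective $1$--cycles parametrized by $\mathbf P^1$. One member is supported on $C$. Another one is not, since $T'$ is birational onto its image. The first member is nonzero because both have the same degree.
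\end{proof}

\noindent The next theorem is an effective form, in our setting, of the principle that a formal surface around a curve of positive self--intersection is algebraic. The count of sections that opens its proof is the classical one (see \cite{Bo}). The point is that a finite, explicit order is enough.

\begin{theorem}\label{criterion}
Let $\Gamma\subset E$ be a smooth irreducible curve with $\lambda=E\cdot\Gamma>0$ and with self--intersection $\Gamma^2\geq0$ on $E$. Let $H$ be an ample divisor on $X$ and let $\eta=H\cdot\Gamma$. Choose $l\geq 1$ such that
\begin{equation}\label{choice.l}
h^0(X,lH)>(l\eta+1)(l\eta/\lambda+1),
\end{equation}
as holds for $l\gg0$. If $\Gamma$ has a transversal extension of order $k$ with $(k+1)\lambda>l\eta$, then some multiple of $C$ moves.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the extension. The filtration of Definition~\ref{transversal} gives
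\[
h^0(\Sigma,lH)\leq\sum_{j=0}^k h^0(\SO_\Gamma(lH)\otimes L^{-j})\leq(l\eta+1)(l\eta/\lambda+1).
\]
By \eqref{choice.l}, some divisor in $|lH|$ has total transform containing $\Sigma$. Write this total transform as $D+aE$, where $D$ is effective and does not contain $E$. Since $\Gamma$ is nef on $E$, we have $l\eta-a\lambda=D\cdot\Gamma\geq0$, so $a\leq k$. Put $w=k+1-a$. Then $D$ contains $Z=\Sigma\cap wE$.

The scheme $Z$ is a local complete intersection of codimension $2$ in $\widetilde X$, with cycle $w\Gamma$. The restriction of its normal bundle to $\Gamma$ is an extension of $L^w$ by the normal bundle of $\Gamma$ in $E$. Let $Y$ be the blow--up of $\widetilde X$ along $Z$. Its exceptional divisor $F$ is a $\mathbf P^1$--bundle over $Z$. The formula for the Segre class of a regular embedding (see \cite[Chapter 4]{Fu}) gives
\[
F^2\cdot D=-w(l\eta-a\lambda),\qquad F^3=-w(w\lambda+\Gamma^2)<0,
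\]
where $D$ also denotes its pullback to $Y$. The divisor $D-F$ is effective and
\[
F^2\cdot(D-F)=w\big((k+1)\lambda-l\eta+\Gamma^2\big)>0.
\]
So some component $T$ of $D-F$ has $F^2\cdot T>0$. It is not $F_{\mathrm{red}}$, because $F^3<0$. Hence $T$ is the strict transform of a component of $D$, and Lemma~\ref{big} applies.
\end{proof}

\begin{remark}\label{factor}
Let $\SN$ be semistable of slope $\mu>0$ and let $d=H\cdot C$. For $a\gg0$, Proposition~\ref{surface} gives a curve $\Gamma$ with $\eta=ad$ and $\lambda\sim a\mu/2$ which has a transversal extension of order $\lfloor a/2\rfloor$. For this curve, Theorem~\ref{criterion} asks for an order asymptotic to $24ad^3/(\mu^2H^3)$. Both orders are linear in $a$. However, counting sections on the infinitesimal neighborhoods of $C$ shows that $H^3\leq d^3/\mu^2$, so the second order is the larger one. The two results therefore do not combine into a proof of Hartshorne's conjecture.
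\end{remark}

\noindent The gap disappears when a divisor like the one in Proposition~\ref{surface} exists on $X$ itself. An inequality of this kind, with the Seshadri constant of $C$ in place of the multiplicity of an effective divisor, was studied by Paoletti \cite{Pa}. Recall that $\vol(H)=\limsup 6h^0(lH)/l^3$.

\begin{theorem}\label{volume}
Assume that $\SN$ is ample. Some multiple of $C$ moves in each of the following cases:
\begin{enumerate}
\item there is a divisor $H$ on $X$ with $H\cdot C>0$ and
\[
\vol(H)\,(\deg\SN)^2>2\,(H\cdot C)^3;
\]
\item $C$ is the zero scheme of a section of an ample vector bundle $\SE$ of rank $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an effective divisor $D$ on $X$ has multiplicity $a$ along $C$ and that
\begin{equation}\label{multiplicity}
a\delta>D\cdot C.
\end{equation}
Then $E^2\cdot(D-aE)=a\delta-D\cdot C>0$, so Lemma~\ref{big} applies to a component of the strict transform of $D$. We find such a $D$ in each case.

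In case (1), let $d=H\cdot C$. Since $\SN$ is ample of rank $2$, its largest slope $\mu_1$ is less than $\delta$. For $j\leq ld/\delta$, the least slope of $\Sym^j\SN^*(lH)$ is at least $ld(1-\mu_1/\delta)$, so its $H^1$ vanishes if $l\gg0$. Therefore
\[
\sum_{j\leq ld/\delta}h^0(\Sym^j\SN^*(lH))=\sum_{j\leq ld/\delta}(j+1)\Big(ld-\frac{j\delta}2+1-g\Big)=\frac{d^3}{3\delta^2}\,l^3+O(l^2).
\]
By hypothesis this is less than $h^0(X,lH)$ for some large $l$. So a member of $|lH|$ has multiplicity greater than $ld/\delta$ along $C$, and \eqref{multiplicity} holds.

In case (2), let $H$ be ample and choose $a$ so that $\Sym^a\SE(-H)$ is globally generated. The section gives a surjection $\SE^*\to\SI$, and hence a surjection
\[
\Sym^a\SE(-H)\simeq\Sym^a\SE^*\otimes(\det\SE)^a(-H)\longrightarrow\SI^a\otimes(\det\SE)^a(-H).
\]
Thus the last sheaf has a nonzero section. Its divisor $D$ has multiplicity at least $a$ along $C$. Since $\SN=\SE|_C$, we have $D\cdot C=a\delta-H\cdot C$, and \eqref{multiplicity} holds again.
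\end{proof}

\section{Bounding the multiple}\label{bound}

We return to arbitrary $r\geq2$. On a surface, a curve of genus $g$ and positive self--intersection has a moving multiple bounded in terms of $g$. In this section we determine exactly when such a bound exists in higher codimension.

\begin{theorem}\label{dichotomy}
Let $C$ be a smooth irreducible projective curve and let $\SN$ be a vector bundle on $C$ of rank $r\geq2$.
\begin{enumerate}
\item If $\chi(\SN)>0$, then $C$ moves in every smooth projective variety that contains it with normal bundle $\SN$.
\item If $\chi(\SN)\leq0$, then for every $M\geq1$ there is a smooth projective variety $X$ containing $C$ with normal bundle $\SN$, in which $mC$ does not move for any $m\leq M$.
\end{enumerate}
\end{theorem}

\noindent The varieties in (2) are compactifications of affine bundles over a ruled surface, which we now describe.

\begin{noname}\label{setup.torsor}
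{\bf Notation.}
\begin{enumerate}
\item Let $B$ be a line bundle on $C$ of degree at least $2$ such that $\SN\otimes B$ is globally generated. Then $r-1$ general sections give an exact sequence
\[
0\longrightarrow\SV\longrightarrow\SN\longrightarrow Q\longrightarrow0,
\]
where $\SV=(B^{-1})^{\oplus(r-1)}$ and $Q$ is a line bundle. Let $\epsilon\in H^1(\SV\otimes Q^{-1})$ be its class.
\item Let $Y=\Tot(Q)$, with projection $p$ and tautological section $s$. Then
\[
H^1(Y,p^*\SV)=\bigoplus_{j\geq0}H^1(C,\SV\otimes Q^{-j})\,s^j.
\]
Let $K$ be the affine space of classes $\kappa=\epsilon s+\sum_{j=2}^{M+1}\kappa_js^j$.
\item For $\kappa\in K$, let $U_\kappa\to Y$ be the torsor under $p^*\SV$ with class $\kappa$. It is a smooth quasi--projective variety of dimension $r+1$, affine over $C$.
\end{enumerate}
Over an affine cover of $C$, the transition functions of $U_\kappa$ have the form $v\mapsto v+\epsilon s+O(s^2)$. Thus the local equations $s=v=0$ define a copy of $C$ in $U_\kappa$, and its normal bundle is $\SN$.
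\end{noname}

\noindent The next proposition compares the number of parameters of a curve in $Y$ with the number of conditions for it to lift to $U_\kappa$. The estimate for the former is that of Arbarello and Cornalba \cite{AC}, whose short proof in our situation we include.

\begin{proposition}\label{finite}
If $\chi(\SN)\leq0$ and $\kappa\in K$ is general, then $U_\kappa$ contains only finitely many complete integral curves of degree at most $M$ over $C$.
\end{proposition}

\begin{proof}
{\it Step 1.} We count curves in $Y$. A complete integral curve $\Gamma\subset Y$ of degree $m$ over $C$ is defined by the minimal polynomial of $s|_\Gamma$,
\[
G=s^m+a_1s^{m-1}+\dots+a_m,\qquad a_j\in H^0(Q^j).
\]
So the curves with $m\leq M$, other than the zero section, are parametrized by a scheme of finite type. By generic smoothness and noetherian induction, we can partition it into finitely many smooth irreducible locally closed subsets $P$, over each of which the normalizations of the curves form a smooth family.

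Fix $P$ and $\Gamma\in P$. Let $\nu:S\to Y$ be the normalization of $\Gamma$ and let $\gamma$ be the genus of $S$. Let $\overline\SN_\nu$ be the normal sheaf of $\nu$ modulo torsion. A nonzero tangent vector to $P$ at $\Gamma$ is a nonzero polynomial $\dot G$ of degree less than $m$ in $s$, so it does not vanish identically on $\Gamma$. The section of the normal sheaf that it induces is sent by $dG$ to $-\dot G|_S$, and hence is not torsion. Therefore $\dim P\leq h^0(\overline\SN_\nu)$.

Since $\omega_Y=p^*(\omega_C\otimes Q^{-1})$, the degree of $\overline\SN_\nu$ is at most $2\gamma-2+m(\deg Q-2g+2)$. According as $\overline\SN_\nu$ is special or not, we get
\begin{equation}\label{dimP}
\dim P\leq\max\{\gamma,\ \gamma-1+m(\deg Q-2g+2)\}.
\end{equation}

\smallskip
\noindent{\it Step 2.} We count conditions. Let $\pi=p\circ\nu$. Since $H^0(\pi^*\SV)=0$,
\[
c:=h^1(S,\pi^*\SV)=(r-1)(\gamma-1+m\deg B)>\gamma.
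\]
Moreover $\gamma-1\geq m(g-1)$ by Hurwitz's formula, so
\begin{align*}
\gamma-1+m(\deg Q-2g+2)-c&=m\deg\SN-2m(g-1)-(r-2)(\gamma-1)\\
&\leq m\,\chi(\SN)\leq0.
\end{align*}
Together with \eqref{dimP}, these inequalities give
\begin{equation}\label{P.and.c}
\dim P\leq c.
\end{equation}

The restriction map $K\to H^1(S,\pi^*\SV)$ is affine linear. Its linear part is obtained by applying $H^1$ to
\[
\bigoplus_{j=2}^{M+1}\SV\otimes Q^{-j}\xrightarrow{\ (s^j)\ }\SV\otimes\pi_*\SO_S.
\]
This homomorphism is generically surjective, because $s|_S$ is nonzero and generates the function field of $S$ over that of $C$, an extension of degree $m\leq M$. On a curve, a generically surjective homomorphism is surjective on $H^1$. Thus, for each $\Gamma\in P$, the classes $\kappa$ with $\nu^*\kappa=0$ form an affine subspace of codimension $c$ in $K$.

The groups $H^1(S,\pi^*\SV)$ form a vector bundle over $P$, so
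\[
\{(\kappa,\Gamma)\in K\times P:\ \nu^*\kappa=0\}
\]
is closed. By \eqref{P.and.c} its dimension is at most $\dim K$. Hence, for general $\kappa$, only finitely many of the curves $\Gamma$ of Step 1 satisfy $\nu^*\kappa=0$.

\smallskip
\noindent{\it Step 3.} Let $\Lambda\subset U_\kappa$ be a complete integral curve of degree at most $M$ over $C$. Its image $\Gamma$ in $Y$ is a complete integral curve of degree at most $M$ over $C$. Let $\nu:S\to Y$ be the normalization of $\Gamma$. The class $\kappa$ vanishes on the normalization of $\Lambda$, which is finite over $S$. Taking traces we get $\nu^*\kappa=0$. So $\Gamma$ is the zero section or one of the finitely many curves of Step 2.

Finally, $U_\kappa\times_YS$ is isomorphic to $\Tot(\pi^*\SV)$. Since $\SV$ is a sum of line bundles of negative degree, this variety contains exactly one complete integral curve. Therefore $\Gamma$ determines $\Lambda$.
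\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
The dimension of the Hilbert scheme at $[C]$ is at least $\chi(\SN)$ (see \cite[Section I.2]{Ko}), which proves (1).

For (2), let $\kappa\in K$ be general and let $X$ be a smooth projective compactification of $U_\kappa$. The cycles supported in $U_\kappa$ form an open subset of the Chow variety of $X$, on which the degree over $C$ is locally constant. If $mC$ moved for some $m\leq M$, then $U_\kappa$ would support infinitely many complete effective $1$--cycles of degree $m$ over $C$. Every complete curve in $U_\kappa$ has positive degree over $C$, so this contradicts Proposition~\ref{finite}.
\end{proof}

\begin{remark}
If $g\geq2$, Theorem~\ref{dichotomy}, (2) applies to every ample bundle of degree at most $r(g-1)$, for instance to every semistable bundle of slope in $(0,g-1]$. For these bundles Theorem~\ref{all.orders} holds in each of the varieties just constructed, while no cover of degree between $2$ and $M$ deforms to an embedding. Hence any proof of Hartshorne's conjecture for curves must produce covers whose degree depends on $X$, and not only on $C$ and $\SN$.
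\end{remark}

\end{document}
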